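\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\operatorname{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\newcommand{\TV}{\mathrm{TV}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}

\title{Locating changes in ergodic multivariate time series\\ as accurately as when the regimes are known}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the regimes of a time series are only known to be stationary and ergodic, existing methods locate the changes between them up to an error $o(n)$ and give no confidence statements. We show that, asymptotically, nothing is lost by not knowing the regimes. A rank-based segmentation finds every change with an error bounded in probability. A resampling scheme that splices stretches from both sides of a change then returns a probability distribution for its location. This distribution converges in total variation to the posterior of an oracle who knows both regimes and observes the entire infinite path. Its credible sets have asymptotically correct coverage, and its Bayes rules attain the local minimax risk for every bounded loss. The change may concern the margins, the copula or the serial dependence, and the series may either restart or continue from its past. No mixing or moment condition is imposed. Conservative confidence sets of bounded size are obtained under arbitrary dependence between the regimes.
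\end{abstract}

\section{Introduction}

Consider $d$-dimensional observations $X_1,\dots,X_n$ and unknown times $0=\tau_0<\tau_1<\dots<\tau_{K+1}=n$ such that
\begin{equation}\label{eq:model}
X_{\tau_r+1},\dots,X_{\tau_{r+1}} \text{ follow a stationary regime } P_r, \qquad r\in\{0,\dots,K\}.
\end{equation}
Consecutive regimes may differ in their margins, in their copula or only in their serial dependence. \citet{BKRS14} constructed a rank-based test of $K=0$ for strongly mixing data that is particularly sensitive to the copula. They also suggested an estimator of the change-point, but left the estimation of one or several change-points open. The basic question there is how much accuracy a nonparametric method must give up. The benchmark is a statistician who knows the regimes and can therefore compute the posterior distribution of the change-point \citep{Hin70,Cob78}.

For independent observations, \citet{Car88} proved consistency of nonparametric estimators, and \citet{Dum91} obtained errors of order $O_\Pr(1)$ together with bootstrap confidence sets. \citet{Rit90} constructed an efficient estimator for changes of vanishing size, a setting not considered here. Confidence sets that are valid in finite samples have recently been derived from exchangeability \citep{HorRam26a,HorRam26b}. Under serial dependence, \citet{BenWylZha07} obtained the order $O_\Pr(1)$ for a change in the one-dimensional law, assuming polynomially decaying correlations. \citet{NgPanYau22} gave bootstrap intervals in parametric time series models.

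For regimes that are merely ergodic, the known results are consistency statements, with error $o(n)$ \citep{CarLel94,RyaRya10,KhaRya16}; see \citet{Rya19} for an overview. There are good reasons to expect no more. The ergodic theorem has no rate. One cannot decide consistently whether two ergodic samples have the same law \citep{Rya10}. Densities cannot be estimated consistently from ergodic data \citep{AdaNob98}, which obstructs plugging estimated densities into a likelihood ratio.

Our aim is to show that the benchmark can nevertheless be reached. For all fixed ergodic regimes with continuous margins, we obtain the following from the ranks alone.
\begin{enumerate}[(i)]
\item Every change is located up to $O_\Pr(1)$, whatever the dependence between the segments (Theorem~\ref{thm:rate}).
\item The posterior of an oracle who knows the regimes is recovered in total variation (Theorem~\ref{thm:main}). This holds if the series restarts independently at the change. It also holds if the series continues from its past, provided the new dynamics depend continuously on that past.
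\item Consequently, confidence sets with asymptotically exact coverage and estimators with the optimal limiting risk are available (Corollary~\ref{cor:main}).
\end{enumerate}
To our knowledge, all three statements are new for ergodic regimes, and (ii) is new for nonparametric classes of mixing regimes as well.

The idea behind (ii) is to create artificial change-points by splicing stretches taken on the two sides of the real one, and to learn from them where a seam lies. Suitably randomized, the real change and the artificial ones form a stationary sequence. A deterministic inequality from sequential prediction then shows that the learned rule performs at the real change at least as well as the oracle, up to $o(1)$. No law of large numbers is needed for this step. Since the rule cannot beat the oracle either, and since the quadratic score is strictly proper, the two must agree.

Several ingredients come from earlier work. Concatenating resampled stretches appears in \citet{NgPanYau22}, and matching blocks by their end values in \citet{CarDoHalHesKun98}. Pattern matching, and the use of stationarity to convert cumulative prediction guarantees into one-step guarantees, belong to the theory of universal forecasting \citep{Orn78,Alg94,MorYakAlg97}. The prediction inequality is the standard bound for following the leader \citep[Chapter~3]{CesLug06}.

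Section~\ref{sec:seg} presents the segmentation and its rate. The oracle and the corresponding lower bound are described in Section~\ref{sec:oracle}. Section~\ref{sec:res} is devoted to the resampling scheme and the main result. Examples, a robust confidence set and a limitation are given in Section~\ref{sec:ex}, and open questions in Section~\ref{sec:concl}. The proofs are collected in the Appendices.

For a path $z=(z_t)_{t\in\Z}$ in $\R^d$, we write $z^-=(z_t)_{t\le0}$ for its past, $z^+=(z_t)_{t\ge1}$ for its future, and $(\theta^kz)_t=z_{t+k}$. If $P$ is a law on paths, $P^-$ and $P^+$ are the laws of the past and of the future. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to sequences indexed by $\Z$, and $\delta_k$ is the unit mass at $k$. The abbreviation `w.h.p.' means with probability tending to one.

\section{Segmentation}\label{sec:seg}

The number $K\geq1$ and the regimes are fixed, while the change-points depend on $n$. We give~\eqref{eq:model} the following meaning.

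\begin{cond}\label{cond:seg}
The regimes $P_0,\dots,P_K$ are laws of stationary ergodic sequences in $\R^d$ with continuous univariate margins, and $P_{r-1}\ne P_r$ for all $r$. There is $\lambda>0$ such that $\tau_{r+1}-\tau_r\ge\lambda n$ for all $r$. The law of $(X_{\tau_r+1},\dots,X_{\tau_{r+1}})$ is contiguous to the law of a stretch of the same length drawn from $P_r$.
\end{cond}

Contiguity allows a transient at the beginning of each segment. Nothing is assumed about the dependence between segments.

Let $\hat F_j$ be the empirical c.d.f.\ of $X_{1j},\dots,X_{nj}$. Put $\hat U_t=(\hat F_1(X_{t1}),\dots,\hat F_d(X_{td}))$ for $t\le n$ and $\hat U_t=(1,\dots,1)$ for $t>n$. Let $\mathcal H$ be the Hilbert space of sequences $f=(f_m)_{m\ge1}$ of functions on $[0,1]^{dm}$, with $\|f\|^2=\sum_m2^{-m}\int f_m^2(u)\,\dd u$. Define $Y_t\in\mathcal H$ by
\begin{equation}\label{eq:Y}
Y_{t,m}(u)=\1\{(\hat U_t,\dots,\hat U_{t+m-1})\le u\},\qquad u\in[0,1]^{dm}.
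\end{equation}
Note that $\|Y_t\|\le1$ and $\|Y_s-Y_t\|\le1$. For an interval $I$ of integers, $\bar Y_I$ is the mean of $Y_t$ over $I$. Given $K_n$, let $\hat{\mathcal K}_n$ be a set of at most $K_n$ cuts in $\{1,\dots,n-1\}$ that minimizes
\begin{equation}\label{eq:SS}
\sum_I\sum_{t\in I}\|Y_t-\bar Y_I\|^2,
\end{equation}
where $I$ ranges over the intervals $(k,k']$ delimited by $0$, the cuts and $n$. This is a kernel segmentation in the sense of \citet{ArlCelHar19}, with a Cram\'er--von Mises kernel applied to lagged ranks. It can be computed by dynamic programming.

\begin{thm}\label{thm:rate}
If Condition~\ref{cond:seg} holds and $K_n\ge K$ for all large $n$, then
\[
\max_{1\le r\le K}\ \min_{k\in\hat{\mathcal K}_n}|k-\tau_r|=O_\Pr(1).
\]
\end{thm}

The proof is given in Appendix~\ref{app:rate}. When $K_n=K$, the $r$th cut estimates $\tau_r$. When $K$ is unknown, one can let $K_n$ tend to infinity arbitrarily slowly. The list then also contains spurious cuts; in view of \citet{Rya10}, one cannot expect to remove them without further assumptions.

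\section{The oracle}\label{sec:oracle}

Fix a change-point $\tau=\tau_r$ and write $P=P_{r-1}$ and $Q=P_r$. To speak of a likelihood, we must say how the two regimes are joined. A \emph{junction} is a law $M$ on paths of one of the following two types.
\begin{description}
\item[(R) Restart.] $M=P^-\otimes Q^+$.
\item[(C) Continuation.] $M(\dd z)=P^-(\dd z^-)\,q(z^-,\dd z^+)$, where $q$ is a version of the conditional law of the future given the past under $Q$. For $P^-$-almost every past $x$, we require that $x$ belong to the support of $Q^-$ and that $y\mapsto q(y,\cdot)$ be continuous at $x$ in total variation. Pasts carry the product topology.
\end{description}
Type (R) puts no restriction on $P$ and $Q$. Type (C) describes a change in the dynamics of a series that keeps running; see Section~\ref{sec:examples}.

\begin{cond}\label{cond:junc}
For a junction $M$ of type \textnormal{(R)} or \textnormal{(C)}, one can define for each $n$, together with the sample, a path $Z$ with law $M$ such that w.h.p.\ $X_{\tau+t}=Z_t$ for all $|t|\le5n/\log n$.
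\end{cond}

For $K=1$, one may simply think of $X_t=Z_{t-\tau}$. Let $M_k$ be the law of $\theta^{-k}Z$, a path with a change at $k$. The measure $\bar M=\sum_{k\in\Z}M_k$ is shift invariant.

\begin{prop}\label{prop:oracle}
We have $M^+\ll Q^+$, and $\bar M$ is $\sigma$-finite. With $g=\dd M/\dd\bar M$, the formula
\begin{equation}\label{eq:Pi}
\Pi(k\mid z)=g(\theta^kz)=\frac{\dd M_k}{\dd\bar M}(z),\qquad k\in\Z,
\end{equation}
defines a probability distribution on $\Z$ for $\bar M$-almost every $z$.
\end{prop}

Thus $\Pi$ is the posterior of the change-point under the flat prior, for an oracle who knows $M$ and sees the whole path. If the regimes are i.i.d., or Markov and joined by continuation, with positive (transition) densities $f_P$ and $f_Q$, then
\[
\frac{\Pi(k\mid z)}{\Pi(k-1\mid z)}=\frac{f_P(z_k\mid z_{k-1},z_{k-2},\dots)}{f_Q(z_k\mid z_{k-1},z_{k-2},\dots)}.
\]

To treat estimators and confidence sets together, let $\mathcal A$ be a translation invariant family of finite subsets of $\Z$ and let $L:\mathcal A\to[0,1]$. Reporting $A$ when the change is at $k$ costs $L(A-k)$. Singletons give point estimation under any bounded loss. Sets of at most $1/c$ points with $L(A)=\{\1(0\notin A)+c|A|\}/2$ give the trade-off between coverage and size. The oracle risk is
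\[
\rho_L=\Ex\Bigl[\inf_{A\in\mathcal A}\sum_k\Pi(k\mid Z)\,L(A-k)\Bigr].
\]

\begin{prop}\label{prop:lower}
As $h\to\infty$,
\[
\liminf\ \inf_{A(\cdot)}\ \frac1{2h+1}\sum_{|k|\le h}\int L\{A(z)-k\}\,M_k(\dd z)\ \ge\ \rho_L,
\]
where the infimum is over all, possibly randomized, rules based on the whole path. The rules may depend on $M$ and $h$.
\end{prop}

In particular, $\rho_L$ is a lower bound on the local asymptotic minimax risk of any procedure based on $n$ observations from the path. Both propositions are proved in Appendix~\ref{app:oracle}.

\section{Resampling}\label{sec:res}

The scheme takes as input a center $k$, in practice a cut in $\hat{\mathcal K}_n$, and the type of the junction. It returns a probability distribution $\hat\Pi^{(k)}$ on $\Z$. Put
\[
R=\ip{\sqrt{\log n}},\qquad T=\ip{n/(\log n)^2}.
\]
These values are chosen for convenience and do not depend on the regimes.

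\subsection{Spliced windows}

Independently of each other and of everything else, draw $J_0,J_1,\dots$ uniformly from $\{R+1,\dots,2R\}$, and draw $G_1,G_1',G_2,G_2',\dots$ uniformly from $\{2R^2+1,\dots,4R^2\}$. For $0\le i<T$, let
\[
s_i=k-(G_1+\dots+G_i),\qquad t_i=k+(G_1'+\dots+G_i').
\]
The $i$th window consists of the $3R$ vectors
\begin{equation}\label{eq:window}
X_{s_i-J_i+1},\dots,X_{s_i},\ X_{t_i+1},\dots,X_{t_i+3R-J_i}.
\end{equation}
Its seam comes after position $J_i$. Since $s_0=t_0=k$, window $0$ is an unaltered stretch of the data. Let $\omega_i$ be the array of componentwise maximal ranks computed within window $i$. We call it the \emph{pattern} of the window.

Each window $i\ge1$ receives an integer weight $w_i$, defined below. Among the first $m$ artificial windows, we look at those that have the same pattern as the real one and record where their seams are:
\begin{equation}\label{eq:pm}
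p_m(l)=\frac{\sum_{i=1}^mw_i\,\1(\omega_i=\omega_0,\ J_i=l)}{\sum_{i=1}^mw_i\,\1(\omega_i=\omega_0)},\qquad l\in\Z.
\end{equation}
If the denominator vanishes, $p_m$ is uniform on $\{R+1,\dots,2R\}$. The output is
\begin{equation}\label{eq:Pihat}
\hat\Pi^{(k)}(l)=\frac1T\sum_{m=0}^{T-1}p_m(l-k+J_0),\qquad l\in\Z.
\end{equation}
The average over $m$ is what allows the proof to dispense with rates. For large $n$, only observations within distance $5n/\log n$ of $k$ are used. If some required observation lies outside the sample, the output can be defined arbitrarily.

\subsection{Weights}\label{sec:weights}

For a restart, all weights are equal to one. For a continuation, the weights favor splices at which the past of the right-hand stretch resembles the left-hand stretch.

Given a past $x$, let $N_\ell(x)$ be the set of pasts $y$ with the following property: for all $-\ell<i,i'\le0$ and all $j$ such that $x_{i'j}\ne x_{ij}$, the numbers $y_{ij}$ and $x_{ij}$ lie strictly on the same side of $x_{i'j}$. The sets $N_\ell(x)$ are open, contain $x$ and decrease with $\ell$. Let $D(x,y)$ be the largest $\ell\le R$ such that $y\in N_\ell(x)$. Along a path $y$, we wait for a match and lower our demands as time passes:
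\[
\sigma(x,y)=\min\bigl\{t\ge0:\ R\,D\bigl(x,(\theta^ty)^-\bigr)+t\ge R^2\bigr\}\le R^2.
\]
We then count the starting times from which this search ends at time $0$:
\begin{equation}\label{eq:w}
w(x,y^-)=\#\{0\le e\le R^2:\ \sigma(x,\theta^{-e}y)=e\}.
\end{equation}
This number is at most $R^2+1$. It involves only the last $R$ values of $x$ and the last $R^2+R$ values of $y^-$. We set $w_i=w\bigl((\theta^{s_i}X)^-,(\theta^{t_i}X)^-\bigr)$.

For both types of junction, the output depends on the data only through the componentwise ranks. It can be computed in $n(\log n)^{O(1)}$ operations for fixed $d$.

\subsection{Asymptotic validity and efficiency}

The scheme is run at every cut in $\hat{\mathcal K}_n$. Let $\hat k$ be a cut nearest to $\tau$ and write $\hat\Pi=\hat\Pi^{(\hat k)}$. The following is our main result.

\begin{thm}\label{thm:main}
Assume Conditions~\ref{cond:seg} and~\ref{cond:junc}, let $K_n\ge K$ for all large $n$, and use the weights corresponding to the type of the junction. Then
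\[
\Ex\sum_{k\in\Z}\bigl|\hat\Pi(\tau+k)-\Pi(k\mid Z)\bigr|\to0 .
\]
\end{thm}

The only property of $\hat k$ used in the proof is $\hat k-\tau=O_\Pr(1)$. In the next statement, rules based on $\hat\Pi$ are understood to be measurable and to commute with translations of $\Z$.

\begin{cor}\label{cor:main}
Under the conditions of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[(i)]
\item If $\hat A$ is a set with $\hat\Pi(\hat A)\ge1-\alpha$, then $\liminf\Pr(\tau\in\hat A)\ge1-\alpha$. If inclusion in $\hat A$ is randomized so that its expected $\hat\Pi$-mass is exactly $1-\alpha$, then $\Pr(\tau\in\hat A)\to1-\alpha$.
\item For $0<\eps<\alpha$, the smallest set of $\hat\Pi$-mass at least $1-\alpha$ has w.h.p.\ no more points than the smallest set of $\Pi(\cdot\mid Z)$-mass at least $1-\alpha+\eps$. In particular, its size is $O_\Pr(1)$.
\item If $\hat A$ minimizes $\sum_k\hat\Pi(k)L(A-k)$ over $A\in\mathcal A$ up to $1/n$, then $\Ex L(\hat A-\tau)\to\rho_L$.
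\end{enumerate}
\end{cor}

The proofs are in Appendix~\ref{app:main}. By Proposition~\ref{prop:lower}, the limit in (iii) is optimal. For instance, the mode of $\hat\Pi$ asymptotically maximizes the probability of hitting $\tau$ exactly. For any $c>0$, the set $\{k:\hat\Pi(k)>c\}$ asymptotically minimizes the probability of missing $\tau$ plus $c$ times the expected size. The oracle in this comparison sees the raw observations, so the passage to ranks costs nothing either.

\section{Examples and complements}\label{sec:ex}

\subsection{Two classes of models}\label{sec:examples}

Suppose first that the segments are independent stretches of stationary ergodic sequences with continuous margins. If their lengths are at least $\lambda n$ and consecutive laws differ, Conditions~\ref{cond:seg} and~\ref{cond:junc} hold with type (R). This covers long memory, periodic behavior, heavy tails and singular copulas.

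Suppose next that the series is a Markov chain of finite but unknown order whose transition density changes at each $\tau_r$. Assume that every transition density is positive and jointly continuous and admits a stationary law. Such a chain converges to its stationary law in total variation from any initial distribution \citep[Theorem~1 and Corollary~1]{Tie94}. The stationary law has full support, and Scheff\'e's lemma gives the continuity required in (C). By induction on $r$, the law of the state at time $\tau_r-\ip{5n/\log n}-1$ approaches the stationary law of regime $r-1$ in total variation. This gives Condition~\ref{cond:junc} with type (C). The contiguity in Condition~\ref{cond:seg} follows because $M^+\ll Q^+$.

The second class contains the autoregressive and exponential autoregressive models simulated by \citet{BKRS14}, in which the copula of the innovations changes, whenever the copula densities are positive and continuous. In those models the copula of the observations moves gradually. The date at which the dynamics change is nevertheless estimated efficiently.

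\subsection{An unspecified junction}

Each junction is observed only once, so its type is an input of the scheme. If nothing is known about the dependence between stationary segments, a conservative confidence set is still available.

Take $K_n=K$, denote the cuts by $\hat k_1<\dots<\hat k_K$, and put $\hat k_0=0$ and $\hat k_{K+1}=n$. Let $a$ and $b$ be the rounded midpoints of $(\hat k_{r-1},\hat k_r]$ and $(\hat k_r,\hat k_{r+1}]$, and let $\bar Y^-$ and $\bar Y^+$ be the means of $Y_t$ over these two intervals. For $a\le k\le b$, define
\begin{gather*}
\hat\psi_t=\bigl\langle Y_t-\tfrac12(\bar Y^-+\bar Y^+),\ \bar Y^--\bar Y^+\bigr\rangle,\qquad \hat S_k=\sum_{a<t\le k}\hat\psi_t,\\
H_k^-=\max_{a\le l\le k}\hat S_l-\hat S_k,\qquad H_k^+=\max_{k\le l\le b}\hat S_l-\hat S_k.
\end{gather*}
Let $c^-$ and $c^+$ be the empirical $(1-\alpha/2)$-quantiles of $(H^-_k)_{a\le k\le\hat k_r}$ and $(H_k^+)_{\hat k_r\le k\le b}$, respectively. With $\hat\Delta=\|\bar Y^--\bar Y^+\|$, put
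\[
\hat I=\{k\in[a,b]:\ H_k^-\le c^-+3\hat\Delta,\ H_k^+\le c^++3\hat\Delta\}.
\]

\begin{prop}\label{prop:robust}
Assume Condition~\ref{cond:seg}, with each segment distributed exactly as a stretch of its regime. Then $\liminf\Pr(\tau_r\in\hat I)\ge1-\alpha$ and $\sup_{k\in\hat I}|k-\tau_r|=O_\Pr(1)$.
\end{prop}

\subsection{Uniformity}

All our limits hold along arbitrary sequences of change-points, and hence uniformly in their positions for a given $\lambda$. They are not uniform in the regimes. Unlike in the i.i.d.\ case, even coverage cannot be made uniform.

\begin{prop}\label{prop:unif}
Let $K=1$ and let $I_n$ be any confidence set. Suppose that, for one pair of distinct i.i.d.\ regimes $(P,Q)$ with continuous margins and every $\lambda>0$, we have $\sup_{k\in I_n}|k-\tau|=o_\Pr(n)$ uniformly over $\lambda n\le\tau\le(1-\lambda)n$. Then, for every $\lambda\in(0,1/3)$, there are stationary ergodic regimes $P^{(n)}\ne Q$ such that, under a restart from $P^{(n)}$ to $Q$ at $\tau=\ip{(1-\lambda)n}$,
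\[
\limsup\Pr(\tau\in I_n)\le(1+3\lambda)/2.
\]
\end{prop}

Both propositions are proved in Appendix~\ref{app:compl}.

\section{Conclusion}\label{sec:concl}

Ergodicity is too weak an assumption to tell whether a change has occurred. We have shown that it is enough to locate a change that has occurred, and to quantify the uncertainty of the location, as well as if the regimes were known. The results are asymptotic. Exact pattern matching uses the data inefficiently, and we make no claim about performance in moderate samples.

The following questions remain open.
\begin{itemize}
\item The proof uses~\eqref{eq:pm} only through a regret bound. Which sequential predictors give good accuracy at realistic sample sizes?
\item Can the continuity in (C) be weakened so as to cover recursions with unbounded memory, such as GARCH models?
\item Under mixing conditions, can the oracle posterior be recovered when the size of the change tends to zero?
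\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

Fix any sequence $\ell_n\to\infty$. It suffices to show that w.h.p.\ every $\tau_r$ has a cut at distance less than $\ell_n$. Passing to subsequences, we may assume that all $\tau_r/n$ converge and that $K_n$ is either constant or tends to infinity.

\paragraph{Averages.} Write $V_t^m=(X_t,\dots,X_{t+m-1})$. Let $\mu_r\in\mathcal H$ be the mean that~\eqref{eq:Y} would have under $P_r$ if the functions $\hat F_j$ were held fixed. Whatever these functions are, $Y_{t,m}(u)$ is, for $t+m-1\le n$, the indicator that $V_t^m$ belongs to a lower orthant.

For a stationary ergodic sequence, the empirical measures of $V_t^m$ over $(0,l]$ and over $(-l,0]$ converge almost surely as $l\to\infty$, uniformly over lower orthants. This follows from the ergodic theorem and the usual bracketing argument. Moreover, $\|f\|\le\sum_m2^{-m/2}\sup|f_m|$, and at most $m-1$ of the vectors $V_t^m$ that start in a segment extend beyond it. By dominated convergence and contiguity, for each $\eta>0$, w.h.p.
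\begin{equation}\label{eq:anchor}
\|\bar Y_I-\mu_r\|\le\eta
\end{equation}
for all $r$ and all intervals $I\subset(\tau_r,\tau_{r+1}]$ that have length at least $\ell_n$ and share an endpoint with that segment. Put $m_t=\mu_r$ for $\tau_r<t\le\tau_{r+1}$. Every subinterval of a segment is a difference of two intervals starting at its left end. Hence~\eqref{eq:anchor}, applied with a sequence $\ell_n=o(n)$, yields
\begin{equation}\label{eq:global}
\max_I\Bigl\|\sum_{t\in I}(Y_t-m_t)\Bigr\|=o_\Pr(n),
\end{equation}
the maximum being over all intervals.

Likewise, $\hat F_j$ converges uniformly in probability to a mixture $\bar F_j$ of the $j$th margins of the regimes, with weights at least $\lambda$. Under each $P_r$, the variable $\bar F_j(X_{tj})$ has no atoms and determines $X_{tj}$ almost surely. Therefore $\mu_r$ converges in probability to a deterministic $\mu_r^\infty$, whose components are the continuous c.d.f.s of the transformed vectors $V_t^m$. Since $P_{r-1}\ne P_r$, we have $\mu_{r-1}^\infty\ne\mu_r^\infty$. So there is $\delta>0$ such that w.h.p.\ $\|\mu_{r-1}-\mu_r\|\ge\delta$ for all $r$.

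\paragraph{Consistency.} Separating adjacent intervals $I$ and $I'$ lowers~\eqref{eq:SS} by
\[
\gamma(I,I')=\frac{|I|\,|I'|}{|I|+|I'|}\,\|\bar Y_I-\bar Y_{I'}\|^2\le\min(|I|,|I'|).
\]
Let $0<\eps<\lambda$. We show that the event that some $\tau_r$ has no cut within $\eps n$ has vanishing probability.

Suppose $K_n$ is constant. The criterion equals $\sum_t\|Y_t\|^2-\sum_I|I|\,\|\bar Y_I\|^2$. By~\eqref{eq:global}, replacing $Y_t$ by $m_t$ changes the last sum by $o_\Pr(n)$, uniformly over segmentations. Comparison with the true segmentation shows that the criterion of $\hat{\mathcal K}_n$, computed from the $m_t$, is $o_\Pr(n)$. On the event in question it is w.h.p.\ at least $\ip{\eps n}\delta^2/2$, which proves the claim.

Suppose $K_n\to\infty$. On the event in question, add cuts at $\tau_r$ and $\tau_r\pm\ip{\eps n}$. By~\eqref{eq:global}, this lowers the criterion by at least $\eps n\delta^2/2-o_\Pr(n)$. As long as there are more than $K_n$ cuts, merge a shortest interval with a neighbor. This takes at most three steps, each costing at most $n/K_n$. The net gain is w.h.p.\ positive, contradicting optimality.

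Thus every $\tau_r$ has a cut at distance $o_\Pr(n)$.

\paragraph{Rate.} Let $k_1\le\tau_r<k_2$ be consecutive elements of $\hat{\mathcal K}_n\cup\{0,n\}$. Put $a=\tau_r-k_1$ and $b=k_2-\tau_r$, and suppose that $a\ge b\ge\ell_n$; the case $b\ge a\ge\ell_n$ is symmetric. By consistency, $b=o_\Pr(n)$, so $k_2$ is a cut and is followed by an element $k_3=k_2+c$. Also, $k_1\ge\tau_{r-1}-o_\Pr(n)$ and $k_3\le\tau_{r+1}+o_\Pr(n)$.

Fix $\eta\in(0,1)$. By~\eqref{eq:anchor}, w.h.p.\ the mean over $(k_1,\tau_r]$ is within $\eta$ of $\mu_{r-1}$, and the means over $(\tau_r,k_2]$ and $(\tau_r,k_3]$ are within $\eta$ of $\mu_r$. Moving the cut $k_2$ to $\tau_r$ cannot improve the criterion. Hence
\[
\tfrac b2(\delta-2\eta)_+^2\le\gamma\bigl((k_1,\tau_r],(\tau_r,k_2]\bigr)\le\gamma\bigl((\tau_r,k_2],(k_2,k_3]\bigr).
\]
The right-hand side is at most $c$. It also equals
\[
b\,(1+b/c)\,\|\bar Y_{(\tau_r,k_2]}-\bar Y_{(\tau_r,k_3]}\|^2\le4\eta^2b\,(1+b/c).
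\]
Using the first bound if $c<\eta b$ and the second otherwise, we see that it is at most $8\eta b$. This is a contradiction for small $\eta$. \qed

\section{Proofs of Propositions~\ref{prop:oracle} and~\ref{prop:lower}}\label{app:oracle}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
For type (R), $M^+=Q^+$. For type (C) and $P^-$-almost every $x$, the law $q(x,\cdot)$ is the total variation limit of the conditional laws of the future under $Q$, given that the past lies in shrinking neighborhoods of $x$. These neighborhoods have positive probability, so $q(x,\cdot)\ll Q^+$. Hence $M^+\ll Q^+$.

Let $F_j^*$ be the average of the $j$th margins of $P$ and $Q$, and put $U_{tj}=F_j^*(Z_{tj})$. The map $Z\mapsto U$ commutes with the shift and is invertible outside a null set of every $M_k$. We may therefore regard $M$, $\bar M$ and $\Pi$ as defined on the compact space of paths $u$ in $[0,1]^d$. We do so here and in Lemma~\ref{lem:approx}.

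Since $P\ne Q$, there is a continuous function $\phi$ of finitely many coordinates of $u$ with mean $1$ under $P$ and mean $-1$ under $Q$. Define $S_0=0$ and $S_k(u)-S_{k-1}(u)=\phi(\theta^ku)$ for $k\in\Z$. By the ergodic theorem and $M^+\ll Q^+$,
\begin{equation}\label{eq:drift}
S_k(U)/|k|\to-1\quad\text{almost surely as }|k|\to\infty.
\end{equation}
Thus, $\bar M$-almost everywhere,
\begin{equation}\label{eq:soft}
\kappa(k\mid u)=e^{S_k(u)}\Big/\sum_{l}e^{S_l(u)}
\end{equation}
is a positive probability vector, and $\kappa(k\mid u)=\kappa(0\mid\theta^ku)$. It follows that
\[
\int\kappa(0\mid u)\,\bar M(\dd u)=\sum_k\Ex\kappa(-k\mid U)=1,
\]
so $\bar M$ is $\sigma$-finite. Its shift invariance gives $\dd M_k/\dd\bar M=g\circ\theta^k$, and these densities sum to one.
\end{proof}

We record a consequence of~\eqref{eq:Pi}. For every bounded measurable $F$,
\begin{equation}\label{eq:transport}
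\Ex\sum_k\Pi(k\mid Z)\,F(k,Z)=\Ex\sum_k\Pi(k\mid Z)\,F(-k,\theta^kZ).
\end{equation}
Indeed, the left-hand side is $\sum_k\int g(z)g(\theta^kz)F(k,z)\,\bar M(\dd z)$. Substitute $z=\theta^{-k}z'$ and then replace $k$ by $-k$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By conditioning on the randomization, it suffices to consider nonrandomized rules. The function $v(z)=\inf_A\sum_k\Pi(k\mid z)L(A-k)$ is shift invariant. Put $B=[-h,h]\cap\Z$. The quantity $\sum_{k\in B}\Pi(k\mid z)L\{A(z)-k\}$ is nonnegative and at least $v(z)-\Pi(B^c\mid z)$. It is therefore at least $\Pi(B\mid z)\{v(z)-\Pi(B^c\mid z)\}$. Integrating with respect to $\bar M$, we find
\[
\sum_{k\in B}\int L\{A(z)-k\}\,M_k(\dd z)\ge\sum_{k\in B}\bigl\{\rho_L-\Ex\Pi(B^c-k\mid Z)\bigr\}.
\]
After division by $2h+1$, the right-hand side is at least
\[
\rho_L-\Ex\sum_l\Pi(l\mid Z)\min\{1,|l|/(2h+1)\},
\]
which tends to $\rho_L$.
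\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{app:main}

Let $\pi^{(k)}(z)$ be the output of the scheme when it is applied to an infinite path $z$ with center $k$. Write $\Ex_*$ for expectation over the auxiliary variables $J_i,G_i,G_i'$. We abbreviate $\pi=\pi^{(0)}(Z)$ and $\Pi=\Pi(\cdot\mid Z)$, and put $\rho=\Ex\|\Pi-\delta_0\|_2^2$. The main task is to show that $\limsup\Ex\|\pi-\delta_0\|_2^2\le\rho$.

\subsection{The center does not matter}

The output depends on $(k,J_0,G_1,G_1')$ only through the triple $(k-J_0,\,k-G_1,\,k+G_1')$. Its coordinates are independent, and each is uniform on at least $R$ consecutive integers. For fixed data, it follows that
\begin{equation}\label{eq:jitter}
\text{the laws of the outputs at centers $k$ and $k'$ differ by at most } 3|k-k'|/R
\end{equation}
in total variation. By Theorem~\ref{thm:rate} and Condition~\ref{cond:junc}, the joint law of $(\hat\Pi(\tau+\cdot),Z)$ is then at vanishing total variation distance from that of $(\pi,Z)$. It is thus enough to prove all claims for $\pi$, with the change at $0$.

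\begin{lem}\label{lem:bayes}
Let $\Phi$ be a measurable map from probability vectors on $\Z$ to $[0,1]^\Z$ that commutes with translations. Then, uniformly in $\Phi$,
\[
\Ex\Phi(\pi)(0)-\Ex\sum_k\Pi(k)\,\Phi(\pi)(k)\to0 .
\]
\end{lem}

\begin{proof}
Apply~\eqref{eq:transport} to $F(k,z)=\Ex_*\Phi(\pi^{(0)}(z))(k)$. We have $F(-k,\theta^kz)=\Ex_*\Phi(\pi^{(k)}(z))(0)$, which by~\eqref{eq:jitter} is within $\min(1,3|k|/R)$ of $F(0,z)$. The difference in the statement is therefore bounded in absolute value by $\Ex\sum_k\Pi(k)\min(1,3|k|/R)$, and this tends to zero.
\end{proof}

\subsection{Weighted splices imitate the junction}

Let $x$ and $y$ be independent two-sided paths with laws $P$ and $Q$. Let $z$ be the path with past $x^-$ and future $y^+$. Put $w_0=1$ for type (R) and $w_0=w(x^-,y^-)$ for type (C). Define a measure on paths by $M^{(n)}(B)=\Ex[w_0\1(z\in B)]$.

\begin{lem}\label{lem:weights}
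$M^{(n)}$ is a probability measure and $\|M^{(n)}-M\|_\TV\to0$.
\end{lem}

\begin{proof}
For type (R), $M^{(n)}=M$. For type (C), fix $x^-$ and write $\sigma=\sigma(x^-,y)$. The event $\{\sigma=e\}$ is determined by $(\theta^ey)^-$. By stationarity of $y$, for any set $B$ of futures,
\[
\Ex[w(x^-,y^-)\1(y^+\in B)]=\sum_{e=0}^{R^2}\Pr\{\sigma=e,\ (\theta^ey)^+\in B\}=\Ex\,q\bigl((\theta^\sigma y)^-,B\bigr).
\]
In particular, the total mass is one. By dominated convergence and the continuity of $q$, it remains to show that $(\theta^\sigma y)^-\to x^-$ in probability for $P^-$-almost every $x^-$.

By ergodicity, the values $x_{tj}$, $t\le0$, are almost surely dense in the support of the $j$th margin of $P$. Only countably many points of this support are not limits of it from both sides, and the margin is continuous. So, almost surely, each $x_{ij}$ is approached from both sides by other values $x_{i'j}$. Hence every neighborhood of $x^-$ contains $N_\ell(x^-)$ for large $\ell$.

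Fix $\ell$ and let $R\geq\ell$. Suppose that $(\theta^ty)^-\in N_\ell(x^-)$ for one of the $R$ times $t$ with $R^2-R\ell\le t<R^2-R(\ell-1)$. Then $\sigma\le t$, and the definition of $\sigma$ forces $D(x^-,(\theta^\sigma y)^-)\ge\ell$. Since $x^-$ is in the support of $Q^-$, the open set $N_\ell(x^-)$ has positive probability. By stationarity and ergodicity, it is visited during these $R$ times w.h.p.
\end{proof}

\subsection{A prediction inequality}

Apply the scheme with center $0$ to the path $Z$, and define
\[
\rho_n=\inf_f\Ex\|f(\omega_0)-\delta_{J_0}\|_2^2,
\]
where $f$ ranges over all maps from patterns to probability vectors on $\Z$. This is the smallest risk attainable from the pattern of the real window by someone who knows $M$.

\begin{lem}\label{lem:regret}
With $W=R^2+1$,
\[
\Ex\|\pi-\delta_0\|_2^2\le\rho_n+\frac{4W(3R)^{3dR}\{1+\log(WT)\}}{T}+4\|M^{(n)}-M\|_\TV.
\]
\end{lem}

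\begin{proof}
By convexity, $\Ex\|\pi-\delta_0\|_2^2\le T^{-1}\sum_{m<T}\Ex\|p_m-\delta_{J_0}\|_2^2$. The squared distances lie in $[0,2]$. Up to an error $2\|M^{(n)}-M\|_\TV$, we may thus run the scheme on the path $z$ built from $x$ and $y$, and insert the factor $w_0$ in each expectation.

For every $i\ge0$, the triple $(\omega_i,J_i,w_i)$ is then one and the same function of $(\theta^{s_i}x,\theta^{t_i}y,J_i)$. For $i=0$, this is the definition of $w_0$. For $i\ge1$, it holds because $t_i>R^2+R$, so that the weight looks at the right-hand series only at positive times. The paths $x$ and $y$ are independent and stationary, and the auxiliary variables are i.i.d.\ and independent of them. Hence the sequence $(\omega_i,J_i,w_i)_{i\ge0}$ is strictly stationary.

Let $\tilde p_i$ be defined like~\eqref{eq:pm}, from the windows $i+1,\dots,T-1$ and with $\omega_i$ in place of $\omega_0$. Shifting the term of index $m$ by $i=T-1-m$, we obtain
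\begin{equation}\label{eq:online}
\sum_{m=0}^{T-1}\Ex\bigl[w_0\|p_m-\delta_{J_0}\|_2^2\bigr]=\Ex\sum_{i=0}^{T-1}w_i\|\tilde p_i-\delta_{J_i}\|_2^2 .
\end{equation}

We bound the last sum pathwise. Fix a pattern $\omega$, and list the indices with $\omega_i=\omega$ and $w_i>0$ in decreasing order. Let $\Sigma_i$ be the total weight of this list up to and including $i$, and let $\tilde p_i'$ be the corresponding weighted mean of the vectors $\delta_{J}$. A weighted mean minimizes the weighted sum of squares. By induction along the list,
\[
\sum_iw_i\|\tilde p_i'-\delta_{J_i}\|_2^2\le\sum_iw_i\|f(\omega)-\delta_{J_i}\|_2^2
\]
for every $f$. Furthermore, $\tilde p_i'-\delta_{J_i}=(1-w_i/\Sigma_i)(\tilde p_i-\delta_{J_i})$. Replacing $\tilde p_i'$ by $\tilde p_i$ therefore increases the left-hand side by at most
\[
4\sum_iw_i^2/\Sigma_i\le4W\{1+\log(WT)\},
\]
where we used that the weights are integers not exceeding $W$.

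There are at most $(3R)^{3dR}$ patterns. Sum over them, take expectations and divide by $T$. By stationarity, the term involving $f$ becomes $\Ex[w_0\|f(\omega_0)-\delta_{J_0}\|_2^2]$. This is within $2\|M^{(n)}-M\|_\TV$ of the risk of $f$ under $M$.
\end{proof}

\subsection{One rank pattern is asymptotically sufficient}

\begin{lem}\label{lem:approx}
$\limsup\rho_n\le\rho$.
\end{lem}

\begin{proof}
We use the notation of Appendix~\ref{app:oracle}. The measure $\nu(\dd u)=\kappa(0\mid u)\bar M(\dd u)$ is a Borel probability on a compact product space. Continuous functions of finitely many coordinates are dense in $L^1(\nu)$. Fix $\eps>0$. By truncating, approximating and renormalizing $\Pi$, we find an integer $b$ and probability vectors $\chi(\cdot\mid u)$ on $[-b,b]\cap\Z$, depending continuously on $u_{-b},\dots,u_b$, such that
\[
\int\|\chi(\cdot\mid u)-\Pi(\cdot\mid u)\|_1\,\nu(\dd u)\le\eps.
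\]
We take $b$ so large that $\phi$ also depends only on these coordinates. Define
\begin{equation}\label{eq:xi}
\xi(k\mid u)=\sum_l\kappa(l\mid u)\,\chi(k-l\mid\theta^lu).
\end{equation}
Since $\Pi(k\mid u)=\Pi(k-l\mid\theta^lu)$ and $\kappa(l\mid u)=\kappa(0\mid\theta^lu)$,
\begin{align*}
\Ex\|\xi(\cdot\mid U)-\Pi\|_1&\le\sum_l\Ex\bigl[\kappa(0\mid\theta^lU)\,\|\chi(\cdot\mid\theta^lU)-\Pi(\cdot\mid\theta^lU)\|_1\bigr]\\
&=\int\|\chi-\Pi\|_1\,\dd\nu\le\eps .
\end{align*}

We now imitate $\xi$ from the pattern $\omega_0$. The window consists of the times $1-J_0,\dots,3R-J_0$. Its first $R$ times precede the change and its last $R$ times follow it. For $t$ in the window, let $\tilde U_{tj}$ be the proportion of these $2R$ observations whose $j$th component is at most $Z_{tj}$. These proportions, indexed by position in the window, are functions of $\omega_0$. The ergodic Glivenko--Cantelli theorem, stationarity and $M^+\ll Q^+$ give $\max_{t,j}|\tilde U_{tj}-U_{tj}|\to0$ in probability.

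Define $\tilde\xi$ by~\eqref{eq:soft} and~\eqref{eq:xi} with $\tilde U$ in place of $u$, restricting $l$ in both formulas to the times for which $[l-b,l+b]$ lies in the window. Only differences of the $S_l$ enter~\eqref{eq:soft}. So, indexed by position in the window, $\tilde\xi$ is a function $f(\omega_0)$ of the pattern alone, and $\|f(\omega_0)-\delta_{J_0}\|_2=\|\tilde\xi-\delta_0\|_2$.

By uniform continuity of $\phi$, we have $|S_l(\tilde U)-S_l(U)|\le o_\Pr(1)|l|$ uniformly over the admissible $l$. These include every fixed $l$ for large $n$. By~\eqref{eq:drift}, the series $\sum_le^{S_l(U)+|l|/2}$ converges almost surely. Dominated convergence and the continuity of $\chi$ now give $\|\tilde\xi-\xi(\cdot\mid U)\|_1\to0$ in probability. The map $p\mapsto\|p-\delta_0\|_2^2$ is $3$-Lipschitz for $\|\cdot\|_1$ on probability vectors. Hence $\limsup\rho_n\le\rho+3\eps$.
\end{proof}

\subsection{End of the proofs}

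\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $(3R)^{3dR}=n^{o(1)}$, Lemmas~\ref{lem:weights}--\ref{lem:approx} give $\limsup\Ex\|\pi-\delta_0\|_2^2\le\rho$. On the other hand,
\[
\Ex\|\pi-\delta_0\|_2^2=\rho+\Ex\|\pi-\Pi\|_2^2+2\Ex\langle\pi,\Pi-\delta_0\rangle-2\Ex\langle\Pi,\Pi-\delta_0\rangle .
\]
The third term on the right tends to zero by Lemma~\ref{lem:bayes}, with $\Phi$ the identity. The fourth term is zero by~\eqref{eq:transport}, with $F(k,z)=\Pi(k\mid z)$. Therefore $\Ex\|\pi-\Pi\|_2^2\to0$. Both vectors have mass one, so for every $h$,
\[
\|\pi-\Pi\|_1=2\sum_k\{\Pi(k)-\pi(k)\}_+\le2\sqrt{2h+1}\,\|\pi-\Pi\|_2+2\sum_{|k|>h}\Pi(k).
\]
Take expectations, let $n\to\infty$ and then let $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:bayes} and the theorem,
\[
\Ex\Phi(\pi)(0)=\Ex\sum_k\pi(k)\,\Phi(\pi)(k)+o(1)
\]
uniformly in $\Phi$. For (i), let $\Phi(\pi)(k)$ be the probability that $k$ is included in the set. Claim (ii) holds on the event $\|\pi-\Pi\|_1\le\eps$. For (iii), take $\Phi(\pi)(k)=L(\hat A-k)$, and note that $p\mapsto\inf_A\sum_kp(k)L(A-k)$ is $1$-Lipschitz for $\|\cdot\|_1$.
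\end{proof}

\section{Proofs of Propositions~\ref{prop:robust} and~\ref{prop:unif}}\label{app:compl}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Write $\tau=\tau_r$ and pass to a subsequence as in Appendix~\ref{app:rate}. By Theorem~\ref{thm:rate}, the points $a$, $b$ and $\hat k_r$ are within $O_\Pr(1)$ of deterministic positions. Moreover, $\bar Y^-\to\mu^\infty_{r-1}$ and $\bar Y^+\to\mu^\infty_r$ in probability. Put $\Delta=\|\mu_{r-1}^\infty-\mu_r^\infty\|>0$.

Embed the segment preceding $\tau$ in a two-sided sequence with law $P_{r-1}$. Compute $Y_t^\circ$ from this sequence as in~\eqref{eq:Y}, with $\bar F_j$ in place of $\hat F_j$. Uniformly over $a<t\le\tau$,
\[
\|Y_t-Y_t^\circ\|\le o_\Pr(1)+2^{-(\tau-t+1)/2},
\]
where the second term accounts for the lags that cross the change. The sequence
\[
\psi_t=\bigl\langle Y_t^\circ-\tfrac12(\mu_{r-1}^\infty+\mu_r^\infty),\ \mu_{r-1}^\infty-\mu_r^\infty\bigr\rangle
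\]
is stationary and ergodic with mean $\Delta^2/2$. For each $\eps>0$, w.h.p.\ $|\hat\psi_t-\psi_t|\le\eps+2^{-(\tau-t+1)/2}\Delta$ for all $a<t\le\tau$.

For $|\eps|<\Delta^2/2$, let $H_k(\eps)=\sup_{l\le k}\sum_{l<t\le k}(\eps-\psi_t)$. By the ergodic theorem, this supremum is attained, and $H_k(\eps)\to H_k(0)$ almost surely as $\eps\to0$. The sequence $(H_k(\eps))_k$ is stationary and ergodic. For small $\eps>0$, w.h.p.
\begin{equation}\label{eq:Hup}
H_k^-\le H_k(\eps)+\tfrac52\Delta\qquad\text{for all }a\le k\le\tau.
\end{equation}
In the other direction, $H_k^-\ge H_k(-\eps)-\eps$ for all but $o_\Pr(n)$ of these $k$. Indeed, this holds w.h.p.\ whenever $k$ is at distance at least $\sqrt n$ from $a$ and $\tau$ and the supremum defining $H_k(-\eps)$ is attained within $\sqrt n$ of $k$. By stationarity, the expected number of $k$ violating the last requirement is $o(n)$.

Let $c_\alpha$ be the lower $(1-\alpha/2)$-quantile of $H_0(0)$. These two bounds and the ergodic theorem, applied with $\eps$ small, show that $c^-=O_\Pr(1)$ and that w.h.p.\ $c^-\ge c_\alpha-\Delta/8$. Together with~\eqref{eq:Hup}, this gives
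\[
\limsup\Pr(H_\tau^->c^-+3\hat\Delta)\le\lim_{\eps\downarrow0}\Pr\{H_0(\eps)>c_\alpha+\Delta/4\}\le\alpha/2 .
\]
The same argument applies to $H_\tau^+$ and $c^+$, with time reversed and with a negligible contribution from lags that cross a change. Each of the two bounds uses the law of one segment only. The union bound gives the coverage.

Finally, let $\ell_n\to\infty$. By~\eqref{eq:anchor}, w.h.p.\ $\hat S_\tau-\hat S_k\ge|k-\tau|\Delta^2/4$ for all $k\in[a,b]$ with $|k-\tau|\ge\ell_n$. For such $k$, one of $H_k^-$ and $H_k^+$ is at least $\ell_n\Delta^2/4$. Since $c^\pm=O_\Pr(1)$, w.h.p.\ none of these $k$ belongs to $\hat I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Draw $s$ uniformly from $\{1,\dots,2n\}$. Given $s$, let the observations be independent. Those at times in $(s-n,s]$ modulo $2n$ have the one-dimensional law of $P$, and the others have that of $Q$. This defines a stationary ergodic regime $P^{(n)}\ne Q$.

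Consider a restart from $P^{(n)}$ to $Q$ at $\tau=\ip{(1-\lambda)n}$. With probability tending to $(1-3\lambda)/2$, we have $\lambda n\le s\le(1-2\lambda)n$. Given such an $s$, the whole sample is distributed as under a single change from $P$ to $Q$ at time $s$. Then $I_n$ lies within $o_\Pr(n)$ of $s$, and so it misses $\tau$ w.h.p.
\end{proof}

\end{document}
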